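\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}

\title{Higher order Lusin type approximation and rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $m\ge1$. We show that a Radon measure on $\R^n$ is a sum of rectifiable measures of dimensions $0,\dots,n$ exactly when every function of class $C^{m-1,1}$ agrees with a function of class $C^m$ outside a set of arbitrarily small measure. The case $m=1$ is a theorem of Marchese and Merlo. We also show that the approximation of convex functions by functions of class $C^2$, or just $C^{1,1}$, characterizes rectifiability of class $C^2$. In both results a single function detects the whole unrectifiable part of the measure.
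\end{abstract}

\section{Introduction}

Whitney proved that for every function $f$ of class $C^{m-1,1}$ on $\R^n$ and every $\eps>0$ one can find $g$ of class $C^m$ with
$$\Leb^n(\{f\neq g\})<\eps,$$
see \cite{W2} and \cite[3.1.15]{Fed}. For $m=2$ the same conclusion holds for convex functions, see \cite{Alb,Imo} and, for approximants which are themselves convex, \cite{AH}. Such results are basic tools in the theory of rectifiable sets of higher order \cite{AS}.

For a general Radon measure $\mu$ in place of $\Leb^n$, the approximation can fail already for $m=1$, see \cite{Mar}. Marchese and Merlo \cite{MM} showed that for $m=1$ it holds if and only if $\mu=\sum_{k=0}^n\mu_k$, where $\mu_k$ is $k$-rectifiable and, in particular, absolutely continuous with respect to $\Haus^k$. We call such a measure \emph{rectifiable}. Every Radon measure is the sum of a largest rectifiable part and of a remainder $\mu^u$, see Definition \ref{d:rect}. Our first result extends the theorem of \cite{MM} to all orders, and identifies $\mu^u$ as the exact obstruction.

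\begin{theorem}\label{t:main}
Let $m\ge1$ and let $\mu$ be a positive Radon measure on $\R^n$. The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is rectifiable;
\item[(ii)] for every $f\in C^{m-1,1}(\R^n)$ and $\eps>0$ there is $g\in C^m(\R^n)$ with $\mu(\{f\ne g\})<\eps$.
\end{itemize}
Moreover, for every $\mu$ there is $f\in C_b^{m-1,1}(\R^n)$ such that
$$\mu^u(\{f=g\})=0\qquad\text{for every }g\in C^m(\R^n).$$
\end{theorem}

Thus the class of measures does not depend on $m$, and no higher order rectifiability is involved. The situation is different for convex functions. We say that $\mu$ is \emph{$C^2$-rectifiable} if in addition each $\mu_k$ is concentrated on countably many $k$-dimensional submanifolds of class $C^2$, and we denote by $\mu^{u,2}$ the corresponding remainder.

\begin{theorem}\label{t:convex}
Let $\mu$ be a positive Radon measure on $\R^n$. The following are equivalent:
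\begin{itemize}
\item[(i)] $\mu$ is $C^2$-rectifiable;
\item[(ii)] for every convex $f:\R^n\to\R$ and $\eps>0$ there is $g\in C^2(\R^n)$ with $\mu(\{f\ne g\})<\eps$;
\item[(iii)] for every convex $f:\R^n\to\R$ and $\eps>0$ there is $g\in C^{1,1}(\R^n)$ with $\mu(\{f\ne g\})<\eps$.
\end{itemize}
Moreover, for every $\mu$ there is a convex Lipschitz function $f$ such that
$$\mu^{u,2}(\{f=g\})=0\qquad\text{for every }g\in C^{1,1}(\R^n).$$
\end{theorem}

Applying both halves of each theorem, we get the optimal error for an arbitrary measure:
$$\max_{f\in C^{m-1,1}}\ \inf_{g\in C^m}\mu(\{f\ne g\})=\mu^u(\R^n),\qquad
\max_{f\text{ convex}}\ \inf_{g\in C^2}\mu(\{f\ne g\})=\mu^{u,2}(\R^n).$$
Unlike the criteria for higher order rectifiability in \cite{AS,Kol}, Theorem \ref{t:convex} assumes nothing on the dimension or on the densities of the measure.

\medskip

The implications starting from (i) are consequences of classical results, and the work lies in the converses. The proof in \cite{MM} uses the decomposability bundle and the width functions of \cite{AM}, which are first order objects; the difficulty of applying them to second order operators is pointed out in \cite{ABM}. We replace width functions by sequences obtained, through the Hahn--Banach theorem, from the structure theorem of De Philippis and Rindler \cite{DPR}, see Lemma \ref{l:width}. At first order, sequences of this kind appear in \cite{BCJ,ABM}, and our use of Mazur's lemma follows \cite{ABM}. As in \cite{AM,MM}, we then apply Baire's theorem in a space of functions adapted to the measure. A further difficulty for $m\ge2$ is that two functions may agree on a set of positive measure while their lower order derivatives differ there. We handle it with a seminorm on polynomials, at the end of Section \ref{s:smooth}. The argument does not use the case $m=1$, of which it gives a new proof.

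Theorem \ref{t:convex} has an independent proof. An optimal transport potential shows that a singular measure with property (iii) gives positive mass to a $C^1$ hypersurface, and an explicit oscillating construction improves $C^1$ to $C^{1,1}$.

\medskip

As a by-product, we confirm the expectation expressed in \cite{ABM} that the Laplacian is closable only for absolutely continuous measures, see Remark \ref{r:laplace}. For recent first order results in non-Euclidean settings we refer to \cite{CES}. We do not treat the extension to Carnot groups proposed in \cite{MM}, and we do not have an analogue of Theorem \ref{t:convex} for rectifiability of class $C^m$ with $m\ge3$.

\section{Notation and preliminaries}

Measures are positive and Radon unless a target space is specified. We write $U(x,r)$ for open balls, $\mu\res E$ for restrictions and $\pi_\sharp\mu$ for push-forwards. \emph{Singular} means singular with respect to the Lebesgue measure, and $\mu$ \emph{charges} $E$ if $\mu(E)>0$. The space $\Sym^j$ of symmetric $j$-linear forms carries the Euclidean scalar product, and $A[v^j]:=A(v,\dots,v)$.

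A function is of class $C^{m-1,1}$ if it is of class $C^{m-1}$ and its derivatives of order $m-1$ are locally Lipschitz. If $U$ is an open ball or the whole space, we set
$$\|g\|_{m,U}:=\sum_{j=0}^{m-1}\sup_U|D^jg|+\Lip(D^{m-1}g|_U),$$
and $C^{m-1,1}_b(\R^n)$ is the Banach space of functions with $\|g\|_{m,\R^n}<\infty$. Graphs are taken in arbitrary orthonormal coordinates. A $0$-dimensional graph is a point, and the $n$-dimensional graph is $\R^n$.

\begin{definition}[Rectifiable and unrectifiable parts]\label{d:rect}
For $r=1,2$, a measure $\mu$ is \emph{$C^r$-rectifiable} if $\mu=\sum_{k=0}^n\mu_k$ with $\mu_k\ll\Haus^k\res E_k$, where $E_k$ is a countable union of $k$-dimensional submanifolds of class $C^r$. It is \emph{purely $C^r$-unrectifiable} if none of its non-zero restrictions is $C^r$-rectifiable. For $r=1$ we omit the prefix; in this case it is equivalent to use Lipschitz images of $\R^k$, see \cite[3.2.29]{Fed}.

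By exhaustion, $\mu$ is in a unique way the sum of a $C^r$-rectifiable restriction and a purely $C^r$-unrectifiable one. The latter is denoted by $\mu^u$ if $r=1$ and by $\mu^{u,2}$ if $r=2$.
\end{definition}

Note that in this terminology a singular measure without atoms on $\R$ is purely unrectifiable.

\begin{definition}[Approximable functions]
Let $\mathcal G$ be $C^m(\R^n)$ or $C^{1,1}(\R^n)$. A continuous function $f$ is \emph{$\mathcal G$-approximable} with respect to $\mu$ if $\inf_{g\in\mathcal G}\mu(\{f\ne g\})=0$.
\end{definition}

We use Whitney's extension theorem \cite{W1} in the following form. Let $C$ be compact and let $(P_x)_{x\in C}$ be polynomials of degree at most $m$ such that
\begin{equation}\label{e:whitney}
|D^j(P_x-P_y)(y)|=o(|x-y|^{m-j})\qquad\text{uniformly for }x,y\in C,\quad j=0,\dots,m.
\end{equation}
Then some $g\in C^m(\R^n)$ has Taylor polynomial $P_x$ at every $x\in C$.

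\begin{theorem}[{\cite[Theorem 1.1]{DPR}}]\label{t:DPR}
Let $\lambda$ be a finite vector-valued measure on $\R^k$ solving a system with constant coefficients $\sum_{|\alpha|\le m}M_\alpha\partial^\alpha\lambda=0$. Then $d\lambda/d|\lambda|$ belongs to the cone
$$\bigcup_{\xi\in\Sph^{k-1}}\ker\Big(\sum_{|\alpha|=m}M_\alpha\xi^\alpha\Big)$$
almost everywhere with respect to the singular part of $|\lambda|$.
\end{theorem}

Consequently, if $\nu$ is a singular measure, the Radon--Nikodym derivative $d\lambda/d\nu$ belongs to the same cone $\nu$-almost everywhere. We also need two elementary facts.

\begin{lemma}\label{l:patch}
If countably many sets $\{f=g_i\}$ with $g_i\in\mathcal G$ cover $\mu$-almost all of $\R^n$, then $f$ is $\mathcal G$-approximable with respect to $\mu$.
\end{lemma}

\begin{proof}
Let $(\theta_l)_{l\ge1}$ be a locally finite smooth partition of unity with compact supports. For each $l$, finitely many disjoint compact sets $C_i\subset\{f=g_i\}$ cover the support of $\theta_l$ up to a set of measure less than $2^{-l}\eps$. Using smooth cut-off functions we find $G_l\in\mathcal G$ equal to $f$ on all these sets. Then $g:=\sum_l\theta_lG_l$ satisfies $\mu(\{f\ne g\})<\eps$.
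\end{proof}

\begin{lemma}\label{l:closed}
Let $\mu$ be a probability measure with compact support in an open ball $U$, let $P$ be a polynomial and let $M,\delta>0$. Denote by $F_m(P,M,\delta)$ the set of bounded continuous functions $f$ on $U$ for which there is $g\in C^{m-1,1}(U)$ with
$$\|g-P\|_{m,U}\le M\qquad\text{and}\qquad\mu(\{f\ne g\})\le\delta.$$
This set is closed under uniform convergence.
\end{lemma}

\begin{proof}
Let $f_i\to f$, with corresponding functions $g_i$. By the Arzel\`a--Ascoli theorem we may assume that $g_i\to g$ in $C^{m-1}$, and then $\|g-P\|_{m,U}\le M$. The set $\{f=g\}$ contains $\limsup_i\{f_i=g_i\}$, whose measure is at least $1-\delta$.
\end{proof}

\section{Construction of non-approximable functions of class $C^{m-1,1}$}\label{s:smooth}

In this section $m\ge1$ is fixed. Our goal is the next proposition.

\begin{proposition}\label{p:smooth}
Let $\mu\ne0$ be a purely unrectifiable measure with compact support in $\R^n$. Then some $f\in C^{m-1,1}_b(\R^n)$ is not $C^m$-approximable with respect to $\mu$.
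\end{proposition}

\begin{definition}[Admissible sequences]
Let $\nu$ be a finite measure on $\R^k$. A sequence $(h_j)\subset C^\infty(\R^k)$ is \emph{$\nu$-admissible} if
$$\sup_j\|D^mh_j\|_\infty<\infty,\qquad \|h_j\|_{C^{m-1}}:=\sum_{i<m}\|D^ih_j\|_\infty\to0,$$
and $D^mh_j$ converges in $L^2(\nu;\Sym^m)$. We denote by $\mathcal N(\nu)$ the set of all limits of $D^mh_j$ obtained in this way.
\end{definition}

\begin{lemma}\label{l:width}
Let $\nu$ be a finite singular measure on $\R^k$. There are $A_1,A_2,\ldots\in\mathcal N(\nu)$ such that for $\nu$-almost every $z$ there is $\xi\in\Sph^{k-1}$ with
\begin{equation}\label{e:span}
\xi^{\otimes m}\in\mathrm{span}\{A_l(z):l\ge1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(A_l)$ be Borel representatives of a countable $L^2(\nu)$-dense subset of $\mathcal N(\nu)$. Let $Q(z)$ be the orthogonal projection of $\Sym^m$ onto the orthogonal complement of the span in \eqref{e:span}. The Gram--Schmidt process shows that $Q$ is Borel. Fix a basis $w_1,\dots,w_p$ of $\Sym^m$ and set $T_i(z):=Q(z)w_i$. Each $T_i$ is bounded and orthogonal to $\mathcal N(\nu)$ in $L^2(\nu)$.

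We claim that for every $i$ and every $\eps>0$ there is $C>0$ such that
\begin{equation}\label{e:interp}
\Big|\int\langle T_i,D^mh\rangle\,d\nu\Big|\le\eps\|D^mh\|_\infty+C\|h\|_{C^{m-1}}\qquad\text{for every }h\in C_c^\infty(\R^k).
\end{equation}
Otherwise there are $h_j\in C_c^\infty(\R^k)$ with
$$\int\langle T_i,D^mh_j\rangle\,d\nu=1>\eps\|D^mh_j\|_\infty+j\|h_j\|_{C^{m-1}}.$$
Along a subsequence, $D^mh_j$ converges weakly in $L^2(\nu)$ to some $A$. By Mazur's lemma, suitable convex combinations of the tails of this subsequence form an admissible sequence with limit $A$. Hence $A\in\mathcal N(\nu)$ and $\int\langle T_i,A\rangle\,d\nu=1$, which is impossible. This proves \eqref{e:interp}.

Embed $C_c^\infty(\R^k)$ in $\bigoplus_{j=0}^mC_0(\R^k;\Sym^j)$ by $h\mapsto(h,Dh,\dots,D^mh)$. By \eqref{e:interp} and the theorems of Hahn--Banach and Riesz, there are finite $\Sym^j$-valued measures $\sigma_{i,j}$ such that $|\sigma_{i,m}|(\R^k)\le\eps$ and
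$$\int\langle T_i,D^mh\rangle\,d\nu=\sum_{j=0}^m\int\langle D^jh,d\sigma_{i,j}\rangle\qquad\text{for every }h\in C_c^\infty(\R^k).$$
In the sense of distributions this reads
$$(-1)^m\,\mathrm{div}^m(T_i\nu-\sigma_{i,m})-\sum_{j<m}(-1)^j\,\mathrm{div}^j\sigma_{i,j}=0,\qquad i=1,\dots,p,$$
where $\mathrm{div}^j$ is the $j$-fold divergence. We regard these $p$ equations as one system for the vector-valued measure with components $T_i\nu-\sigma_{i,m}$ and $\sigma_{i,j}$, $j<m$. Its principal part involves only the former. Theorem \ref{t:DPR} shows that $(T_i-d\sigma_{i,m}/d\nu)_{i\le p}$ belongs $\nu$-almost everywhere to the closed set
$$\Lambda:=\big\{(B_1,\dots,B_p):\text{ there is }\xi\in\Sph^{k-1}\text{ with }\langle B_i,\xi^{\otimes m}\rangle=0\text{ for every }i\big\}.$$
Therefore $\int\mathrm{dist}((T_i)_{i\le p},\Lambda)\,d\nu\le p\eps$. Since $\eps$ is arbitrary, $(T_i(z))_{i\le p}\in\Lambda$ for $\nu$-almost every $z$. For the corresponding $\xi$ we have $\langle w_i,Q(z)\xi^{\otimes m}\rangle=0$ for every $i$. Thus $Q(z)\xi^{\otimes m}=0$, which is \eqref{e:span}.
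\end{proof}

\begin{remark}\label{r:laplace}
Suppose that $\mu$ is not absolutely continuous with respect to $\Leb^n$. Then the Laplacian on $C_c^\infty(\R^n)$ is not closable from $L^q(\mu)$ to $L^p(\mu)$ for any $1\le q\le\infty$ and $1\le p<\infty$. Indeed, let $K$ be a compact Lebesgue null set charged by $\mu$. Lemma \ref{l:width} with $m=2$ gives a $(\mu\res K)$-admissible sequence $(h_j)$ whose limit $A$ has $\mathrm{tr}A\not\equiv0$. Let $0\le\chi_i\le1$ be smooth, equal to $1$ near $K$ and supported in the $1/i$-neighbourhood of $K$. If $j(i)\to\infty$ fast enough, then $\chi_ih_{j(i)}\to0$ uniformly, while the functions $\Delta(\chi_ih_{j(i)})$ are uniformly bounded and converge to $1_K\,\mathrm{tr}A$ in $L^p(\mu)$.
\end{remark}

The next lemma shows that, when the approximation property holds, the terms of an admissible sequence agree on large sets with functions whose derivatives of order $m$ are small as well.

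\begin{lemma}\label{l:baire}
Let $\mu$ be a probability measure with compact support in an open ball $U\subset\R^n$, and assume that every function in $C_b^{m-1,1}(\R^n)$ is $C^m$-approximable with respect to $\mu$. Let $(u_j)$ be $\mu$-admissible and let $\delta>0$. Then for every large $j$ there is $g_j\in C^{m-1,1}(U)$ with
$$\|g_j\|_{m,U}\le2\delta\qquad\text{and}\qquad\mu(\{u_j\ne g_j\})\le3\delta.$$
\end{lemma}

\begin{proof}
Let $R:=\sup_j\|D^mu_j\|_\infty$ and
$$X_0:=\big\{f\in C_c^\infty(U):\ \|D^mf\|_\infty<2R+2,\quad\mu(\{|D^mf|\ge1\})<\delta\big\}.$$
The closure $X$ of $X_0$ in the supremum norm is a non-empty complete metric space. By the Arzel\`a--Ascoli theorem, $X\subset C_b^{m-1,1}(\R^n)$.

Polynomials with rational coefficients are dense in $C^m(\overline U)$. By assumption, $X$ is therefore covered by the countably many sets $F_m(P,\delta,\delta)$, with $P$ such a polynomial. These sets are closed by Lemma \ref{l:closed}. By Baire's theorem and the density of $X_0$, there are $P$ and $f\in X_0$ such that $F_m(P,\delta,\delta)$ contains a neighbourhood of $f$ in $X$.

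The open set $\Omega:=U\cap\{|D^mf|<1\}$ contains a compact set $Z$ with $\mu(\R^n\setminus Z)<\delta$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $Z$. We claim that
$$f_{i,j}:=f+\chi(u_i-u_j)\in X_0\qquad\text{for all large $i$ and $j$.}$$
By the Leibniz rule, $D^m(\chi u_j)-\chi D^mu_j\to0$ uniformly. Hence $|D^mf_{i,j}|\le1+2R+o(1)$ in $\Omega$, while $D^mf_{i,j}=D^mf$ outside $\Omega$. This gives the first condition in the definition of $X_0$. On $Z$ we have $D^mf_{i,j}=D^mf+D^mu_i-D^mu_j$. Since $\max_Z|D^mf|<1$ and $(D^mu_j)$ is a Cauchy sequence in $L^2(\mu)$,
$$\mu\big(Z\cap\{|D^mf_{i,j}|\ge1\}\big)\to0\qquad\text{as }i,j\to\infty.$$
This gives the second condition, and the claim is proved.

Letting $j\to\infty$, we find that $f+\chi u_i\in X$ for large $i$. These functions converge uniformly to $f$, so eventually they belong to $F_m(P,\delta,\delta)$. Let $G$ and $G_i$ be the functions associated with $f$ and $f+\chi u_i$ in the definition of this set. Then $g_i:=G_i-G$ satisfies $\|g_i\|_{m,U}\le2\delta$, and it equals $u_i$ on $Z\cap\{f=G\}\cap\{f+\chi u_i=G_i\}$.
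\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Suppose that all functions in $C_b^{m-1,1}(\R^n)$ are $C^m$-approximable with respect to $\mu$. This property passes to restrictions and multiples of $\mu$.

\emph{Step 1: reduction to a graph.} Let $k$ be the least integer such that $\mu$ charges a $k$-dimensional Lipschitz graph $\Gamma$. As $\mu$ has no atoms, $k\ge1$. Choose coordinates in which $\Gamma$ is a graph over $\R^k$, and let $\pi:\R^n\to\R^k$ be the projection, which is bi-Lipschitz on $\Gamma$. Since $\mu\res\Gamma$ is not rectifiable, there is a compact set $K\subset\Gamma$ with $\mu(K)>0$ and $\Leb^k(\pi(K))=0$. We replace $\mu$ by $\mu(K)^{-1}\mu\res K$ and fix an open ball $U\supset K$. The measure $\nu:=\pi_\sharp\mu$ is singular.

\emph{Step 2: choice of a good set.} Let $(A_l)$ be given by Lemma \ref{l:width}. For each $l$, let $(h_{l,j})_j$ be a $\nu$-admissible sequence with $D^mh_{l,j}\to A_l$. The sequence $u_{l,j}:=h_{l,j}\circ\pi$ is $\mu$-admissible. By Lemma \ref{l:baire}, after passing to a subsequence for each $l$, we may assume that $D^mh_{l,j}\to A_l$ almost everywhere with respect to $\nu$, and that there are functions $g_{l,j}$ with
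$$\|g_{l,j}\|_{m,U}\le2^{-j},\qquad\mu(\{u_{l,j}\ne g_{l,j}\})\le2^{-l-j-1}\qquad\text{for all }l,j\ge1.$$
These exceptional sets have total measure at most $1/2$. So there is a compact set $E\subset K$ with $\mu(E)>0$ such that for every $x\in E$:
\begin{itemize}
\item[(a)] $u_{l,j}(x)=g_{l,j}(x)$ for all $l,j$;
\item[(b)] $D^mh_{l,j}(\pi x)\to A_l(\pi x)$ as $j\to\infty$, for all $l$;
\item[(c)] \eqref{e:span} holds at $z=\pi x$ for some $\xi=\xi(x)\in\Sph^{k-1}$.
\end{itemize}

\emph{Step 3: $E$ is flat in the direction $\xi(x)$.} Fix $x\in E$. For a polynomial $P$ on $\R^n$ of degree at most $m$, set
$$q(P):=\limsup_{y\to x,\ y\in E\setminus\{x\}}\frac{|P(y-x)|}{|y-x|^m}\in[0,\infty],$$
with $q\equiv0$ if $x$ is isolated in $E$. The set $\{q<\infty\}$ is a finite-dimensional vector space, on which $q$ is a seminorm. In particular this set is closed and $q$ is continuous on it. Hence
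\begin{equation}\label{e:q}
P_j\to P\ \text{ and }\ q(P_j)\to0\qquad\Longrightarrow\qquad q(P)=0.
\end{equation}
Fix $l$ and consider
$$P_j(v):=\sum_{i=0}^m\frac1{i!}D^iu_{l,j}(x)[v^i]-\sum_{i=0}^{m-1}\frac1{i!}D^ig_{l,j}(x)[v^i].$$
By (a) and Taylor's formula, $|P_j(y-x)|\le2^{-j}|y-x|^m+o(|y-x|^m)$ as $y\to x$ in $E$. Thus $q(P_j)\le2^{-j}$. The coefficients of $P_j$ of order less than $m$ tend to zero, so by (b)
$$P_j(v)\to\frac1{m!}A_l(\pi x)[(\pi v)^m].$$
By \eqref{e:q}, $q$ vanishes on this polynomial, for every $l$. By (c), it vanishes on $v\mapsto\langle\xi(x),\pi v\rangle^m$. As $\pi$ is bi-Lipschitz on $E$, we conclude that
\begin{equation}\label{e:flat}
\langle\xi(x),\pi(y-x)\rangle=o(|\pi(y-x)|)\qquad\text{as $y\to x$ in $E$.}
\end{equation}

\emph{Step 4: conclusion.} For $e$ in a countable dense subset of $\Sph^{k-1}$ and for rational $r>0$, consider the closed sets
$$E_{e,r}:=\big\{x\in E:\ |\langle e,\pi(y-x)\rangle|\le\tfrac12|\pi(y-x)|\ \text{ for every }y\in E\cap U(x,r)\big\}.$$
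They cover $E$ by \eqref{e:flat}. Hence one of them contains a compact set $E'$ of positive measure and diameter less than $r$. The orthogonal projection onto the $(k-1)$-plane $e^\perp\cap\R^k$ is bi-Lipschitz on $E'$. So $E'$ lies in a $(k-1)$-dimensional Lipschitz graph, against the choice of $k$.
\end{proof}

\section{Construction of non-approximable convex functions}

We now prove the counterpart of Proposition \ref{p:smooth} for convex functions.

\begin{proposition}\label{p:convex}
Let $\mu\ne0$ be a purely $C^2$-unrectifiable measure with compact support in $\R^n$. Then some convex Lipschitz function is not $C^{1,1}$-approximable with respect to $\mu$.
\end{proposition}

In the next two lemmas, $k\ge1$ and $\nu$ is a probability measure with compact support in $\R^k$ such that
\begin{equation}\label{e:hyp}
\text{every convex Lipschitz function on $\R^k$ is $C^{1,1}$-approximable with respect to $\nu$.}
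\end{equation}
For $k=1$, a hypersurface is a discrete set.

\begin{lemma}\label{l:transport}
If $\nu$ is singular, then it charges a hypersurface of class $C^1$.
\end{lemma}

\begin{proof}
Let $I:=(0,1)^k$. By Brenier's theorem \cite{Bre}, there is a convex function $\varphi:I\to\R$ with $(\nabla\varphi)_\sharp(\Leb^k\res I)=\nu$. The function
$$f(x):=\sup_{p\in I}\big(\langle p,x\rangle-\varphi(p)\big)$$
is finite, convex and Lipschitz. If $x=\nabla\varphi(p)$, the supremum is attained at $p$, and therefore
\begin{equation}\label{e:subgrad}
f(y)\ge f(x)+\langle p,y-x\rangle\qquad\text{for every }y\in\R^k.
\end{equation}
By \eqref{e:hyp} there are $g\in C^{1,1}(\R^k)$ and a compact set $E\subset\{f=g\}$ with $\nu(E)>0$ and $\Leb^k(E)=0$. Since $\nabla g$ is locally Lipschitz, $\Leb^k(\nabla g(E))=0$. On the other hand $\Leb^k((\nabla\varphi)^{-1}(E))=\nu(E)>0$. By Lusin's theorem there is a compact set
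$$Z\subset(\nabla\varphi)^{-1}(E)\setminus\nabla g(E)$$
of positive Lebesgue measure on which $\nabla\varphi$ is continuous. The compact set $\nabla\varphi(Z)\subset E$ is charged by $\nu$. For $x$ in this set, let $p(x)$ be the lexicographically least $p\in Z$ with $\nabla\varphi(p)=x$. The map $x\mapsto p(x)$ is Borel, so it is continuous on a compact set $E'\subset\nabla\varphi(Z)$ with $\nu(E')>0$.

The field $e(x):=p(x)-\nabla g(x)$ is continuous and never zero on $E'$. By \eqref{e:subgrad}, for $x,y\in E'$ we have
$$\langle e(x),y-x\rangle\le g(y)-g(x)-\langle\nabla g(x),y-x\rangle\le C|y-x|^2.$$
Combining this with the same inequality with $x$ and $y$ exchanged, we get
$$|\langle e(x),y-x\rangle|\le C|y-x|^2+|e(x)-e(y)|\,|y-x|.$$
Whitney's extension theorem gives $w\in C^1(\R^k)$ with $w=0$ and $\nabla w=e$ on $E'$. Hence $E'$ lies in the $C^1$ hypersurface $\{w=0,\ \nabla w\ne0\}$.
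\end{proof}

\begin{lemma}\label{l:upgrade}
If $\nu$ charges a hypersurface of class $C^1$, then it charges one of class $C^{1,1}$.
\end{lemma}

\begin{proof}
For $k=1$ there is nothing to prove. Let $k\ge2$ and suppose that $\nu$ vanishes on all $C^{1,1}$ hypersurfaces; in particular it has no atoms. After restricting and normalizing $\nu$, we may assume that its support $K$ lies in the graph $\{x_k=u(x')\}$ of some $u\in C_c^1(\R^{k-1})$, where $x=(x',x_k)$. Set $L:=\Lip(u)$ and $\delta:=1/(4k)$, and fix an open ball $U\supset K$.

\emph{Step 1: a uniform bound.} We claim that for every $C_0>0$ there is $M>0$ with the following property. If $h\in C^{1,1}(U)$ satisfies
\begin{equation}\label{e:semiconvex}
|h|+|\nabla h|\le C_0\qquad\text{and}\qquad D^2h\ge-C_0\,\mathrm{Id}\qquad\text{in }U,
\end{equation}
then $\nabla h$ is $M$-Lipschitz on a Borel set of $\nu$-measure at least $1-2\delta$.

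Let $Y$ be the complete metric space of convex $1$-Lipschitz functions on $U$, with the supremum distance. Each $f\in Y$ has the convex Lipschitz extension $x\mapsto\inf_{y\in U}(f(y)+|x-y|)$. By \eqref{e:hyp}, the closed sets $F_2(0,N,\delta)$, $N=1,2,\dots$, of Lemma \ref{l:closed} cover $Y$. By Baire's theorem, one of them contains a neighbourhood in $Y$ of some $f_0\in Y$. Thus there is $t\in(0,1)$ such that
$$(1-t)f_0+tf\in F_2(0,N,\delta)\qquad\text{for every $f\in Y$ with }\|f\|_\infty\le1.$$
Subtracting $(1-t)f_0$, we see that every such $f$ belongs to $F_2(0,2N/t,2\delta)$.

If $h$ satisfies \eqref{e:semiconvex}, this applies to $f=c\,(h+C_0|x|^2/2)$ with $c=c(C_0,U)>0$. So there is $g$ with $\|g\|_{2,U}\le M$ and $\nu(\{h\ne g\})\le2\delta$, where $M$ does not depend on $h$. By the implicit function theorem, $\{h=g,\ \nabla h\ne\nabla g\}$ is a $C^{1,1}$ hypersurface, hence it is $\nu$-null. The claim follows.

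\emph{Step 2: oscillating functions.} Fix $\beta\in(0,1)$. Let $u_r$ be the mollification of $u$ at scale $r$ with an even non-negative kernel. Since $\nabla u$ is uniformly continuous, $\|u-u_r\|_\infty=o(r)$ and $\|D^2u_r\|_\infty=o(1/r)$ as $r\to0$. Choose $r\in(0,\beta)$ such that
$$|u-u_r|\le\beta r,\qquad|\nabla u_r|\le L,\qquad|D^2u_r|\le\beta/r.$$
Define the convex function $\Phi\in C^{1,1}(\R)$ by
$$\Phi(0)=0,\qquad\Phi'(s)=\beta^{-2}\max\{-2\beta r,\min\{s,2\beta r\}\},$$
so that $|\Phi'|\le2r/\beta\le2$. Let $a=a(x')$ be one of the $2k-1$ functions
$$0,\qquad\beta r\sin(x_i/r),\qquad\beta r\cos(x_i/r)\qquad(i=1,\dots,k-1),$$
and set
$$s_a(x):=x_k-u_r(x')+a(x'),\qquad h_a:=\Phi\circ s_a.$$
We have $|\nabla s_a|\le L+2$ and $|D^2s_a|\le2\beta/r$. Therefore $|\nabla h_a|\le2(L+2)$, $|h_a|\le2|s_a|$, and almost everywhere
$$D^2h_a=\Phi''(s_a)\,\nabla s_a\otimes\nabla s_a+\Phi'(s_a)\,D^2s_a\ge-4\,\mathrm{Id}.$$
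Thus the functions $h_a$ satisfy \eqref{e:semiconvex} with $C_0$ independent of $\beta$. Let $M$ be the corresponding constant from Step 1. Since $2\delta(2k-1)<1$, there is a set $E\subset K$ of positive measure on which all the gradients $\nabla h_a$ are $M$-Lipschitz.

On $K$ we have $|s_a|\le2\beta r$, hence $\partial_kh_a=\beta^{-2}s_a$ and $\partial_kh_a-\partial_kh_0=\beta^{-2}a$. It follows that every function $\beta^{-2}a$ is $2M$-Lipschitz on $E$. As $\nu$ has no atoms, there are $x,y\in E$ with $0<|x-y|<r$. Both points lie on the graph of $u$, so $|x-y|\le\sqrt k\,(1+L)|x_i-y_i|$ for some $i<k$. Then
$$\frac{|x_i-y_i|}{2\beta}\le\frac r\beta\Big(\Big|\sin\frac{x_i}r-\sin\frac{y_i}r\Big|+\Big|\cos\frac{x_i}r-\cos\frac{y_i}r\Big|\Big)\le4M|x-y|\le4M\sqrt k\,(1+L)|x_i-y_i|.$$
This is impossible if $\beta$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:convex}]
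Suppose that every convex Lipschitz function is $C^{1,1}$-approximable with respect to $\mu$. Let $k$ be the least integer such that $\mu$ charges a $k$-dimensional submanifold of class $C^{1,1}$. As $\mu$ has no atoms, $k\ge1$. In suitable coordinates, $\mu$ charges the image $\Gamma$ of $\phi(z)=(z,\psi(z))$, for some $\psi\in C^{1,1}(\R^k;\R^{n-k})$. Let $\pi$ be the projection onto $\R^k$.

By Whitney's approximation theorem for $\Leb^k$, recalled in the introduction, $\Gamma$ is covered by countably many $C^2$ graphs up to an $\Haus^k$-null set. Since $\mu\res\Gamma$ is not $C^2$-rectifiable, there is a compact set $K\subset\Gamma$ with $\mu(K)>0$ and $\Leb^k(\pi(K))=0$. The probability measure $\nu:=\mu(K)^{-1}\pi_\sharp(\mu\res K)$ is singular.

It also satisfies \eqref{e:hyp}. Indeed, if $f$ is convex and Lipschitz on $\R^k$, then so is $f\circ\pi$ on $\R^n$. If $g\in C^{1,1}(\R^n)$ agrees with $f\circ\pi$ on $E\subset K$, then $g\circ\phi\in C^{1,1}(\R^k)$ agrees with $f$ on $\pi(E)$.

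By Lemmas \ref{l:transport} and \ref{l:upgrade}, $\nu$ charges a $C^{1,1}$ hypersurface $S\subset\R^k$. Then $\mu$ charges the $(k-1)$-dimensional $C^{1,1}$ submanifold $\phi(S)$, against the choice of $k$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:convex}}

\subsection*{Approximation with respect to rectifiable measures}

We first prove (i)$\Rightarrow$(ii) in both theorems. Let $V\subset\R^k$ be an open ball, with $1\le k\le n$, and let $\phi(z)=(z,\psi(z))$. We take $\psi\in C_c^1$ for Theorem \ref{t:main} and $\psi\in C_c^2$ for Theorem \ref{t:convex}. Apart from atoms, which are covered by constant functions $g$, each $\mu_k$ is absolutely continuous with respect to $\Haus^k$ and is concentrated on countably many sets of the form $\phi(V)$. By Lemma \ref{l:patch}, it suffices to find for each $\eps>0$ a function $g$ of the required class such that
\begin{equation}\label{e:goal}
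\Leb^k\big(V\cap\{f\circ\phi\ne g\circ\phi\}\big)<\eps.
\end{equation}

Let $f\in C^{m-1,1}(\R^n)$ and let $f_\rho$ be its mollifications. Along a sequence $\rho\to0$, the maps $(D^mf_\rho)\circ\phi$ converge weakly* in $L^\infty(V;\Sym^m)$ to some $A$. Passing to the limit in the chain rule gives
$$\partial_i\big((D^{m-1}f)\circ\phi\big)=A(\partial_i\phi,\cdot,\dots,\cdot)\qquad\text{almost everywhere in }V,\quad i=1,\dots,k.$$
Fix $z\in V$ at which the Lipschitz map $(D^{m-1}f)\circ\phi$ is differentiable and these identities hold. Set $x:=\phi(z)$ and
$$P_x(y):=\sum_{j=0}^{m-1}\frac1{j!}D^jf(x)[(y-x)^j]+\frac1{m!}A(z)[(y-x)^m].$$
We claim that
\begin{equation}\label{e:remainder}
|D^j(f-P_x)(\phi(w))|=o(|w-z|^{m-j})\qquad\text{as }w\to z,\quad j=0,\dots,m-1.
\end{equation}
For $j=m-1$ this follows from the choice of $z$. Since $D^j(f-P_x)(x)=0$ for $j<m$, the estimate for $j$ follows from the one for $j+1$ by integration along the curve $t\mapsto\phi(z+t(w-z))$.

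By the theorems of Egorov and Lusin, there is a compact set $C\subset V$ with $\Leb^k(V\setminus C)<\eps$ such that $A$ is continuous on $C$ and \eqref{e:remainder} holds uniformly for $z\in C$. We have $D^jP_y(y)=D^jf(y)$ for $j<m$, and $|w-z|\le|\phi(w)-\phi(z)|$. So the polynomials $P_x$ satisfy \eqref{e:whitney} on $\phi(C)$, and Whitney's extension theorem gives $g\in C^m(\R^n)$ satisfying \eqref{e:goal}.

Now let $f$ be convex and let $\psi$ be of class $C^2$. On $\phi(V)$, the function $f$ is the supremum of a family of affine functions $\ell$ with bounded slopes. For a suitable constant $c$, all the functions $\ell\circ\phi+c|z|^2$ are convex. Hence $f\circ\phi+c|z|^2$ is convex and Lipschitz on $V$, and it extends to a convex function on $\R^k$. A convex function on $\R^k$ agrees with a $C^2$ function outside a set of arbitrarily small Lebesgue measure \cite{Alb,Imo}. So there is $G\in C^2(\R^k)$ with $\Leb^k(V\cap\{f\circ\phi\ne G\})<\eps$, and $g(x):=G(x_1,\dots,x_k)$ satisfies \eqref{e:goal}.

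\subsection*{A single function for the unrectifiable part}

We prove the last assertions of the two theorems together.
\begin{itemize}
\item For Theorem \ref{t:main}, let $\sigma:=\mu^u$, $\mathcal F:=C_b^{m-1,1}(\R^n)$ and $\mathcal G:=C^m(\R^n)$.
\item For Theorem \ref{t:convex}, let $\sigma:=\mu^{u,2}$, let $\mathcal F$ be the class of convex Lipschitz functions, and let $\mathcal G:=C^{1,1}(\R^n)$.
\end{itemize}
Call a continuous function $f$ \emph{bad} on a compact set $K$ if $\sigma(K\cap\{f=g\})=0$ for every $g\in\mathcal G$. This property depends only on $f|_K$, and it is unchanged if a smooth function is added to $f$.

Let $K$ be a compact set with $\sigma(K)>0$. By Proposition \ref{p:smooth} or \ref{p:convex}, some $f\in\mathcal F$ is not $\mathcal G$-approximable with respect to $\sigma\res K$. Choose countably many $g_i\in\mathcal G$ so as to maximize $\sigma(K\cap\bigcup_i\{f=g_i\})$. By Lemma \ref{l:patch} the set $K\setminus\bigcup_i\{f=g_i\}$ has positive measure, and by maximality $f$ is bad on each of its compact subsets. By exhaustion, we obtain pairwise disjoint compact sets $K_1,K_2,\ldots$ covering $\sigma$-almost all of $\R^n$, and functions $f_j\in\mathcal F$ with $f_j$ bad on $K_j$.

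Take $\chi_j\in C_c^\infty(\R^n)$ with $\chi_j\ge0$, $\chi_j=1$ on $K_j$ and $\chi_j=0$ on $K_1\cup\dots\cup K_{j-1}$. Set
$$F_j:=\chi_jf_j+c_j\sqrt{1+|x|^2}.$$
In the first case we let $c_j=0$. In the second case, the distributional Hessian of $\chi_jf_j$ is the sum of $\chi_jD^2f_j\ge0$ and of a bounded function with compact support, so we can choose $c_j>0$ such that $F_j$ is convex. In both cases $F_j\in\mathcal F$ and $F_j$ is bad on $K_j$.

For every continuous $H$, the function $H+tF_j$ is bad on $K_j$ for all but countably many $t\in\R$. Otherwise, for uncountably many $t$ there is $g_t\in\mathcal G$ such that $K_j\cap\{H+tF_j=g_t\}$ has positive measure. Two of these sets, with parameters $t\ne s$, intersect in a set of positive measure. There $F_j=(g_t-g_s)/(t-s)$, which is impossible.

We can therefore choose $t_j>0$ inductively so that $\sum_{i\le j}t_iF_i$ is bad on $K_j$. We also require $t_j\|F_j\|_{m,\R^n}\le2^{-j}$ in the first case, and $t_j(c_j+|F_j(0)|+\Lip(F_j))\le2^{-j}$ in the second. Then
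$$f:=\sum_jt_jF_j$$
belongs to $\mathcal F$. On $K_j$, the tail $\sum_{i>j}t_iF_i$ coincides with a constant multiple of $\sqrt{1+|x|^2}$. Hence $f$ is bad on every $K_j$, which means that $\sigma(\{f=g\})=0$ for every $g\in\mathcal G$.

\subsection*{Conclusion}

Assume (ii) in Theorem \ref{t:main}, or (iii) in Theorem \ref{t:convex}, and apply it to the function $f$ just constructed. For every $\eps>0$ we find $g\in\mathcal G$ with
$$\sigma(\R^n)=\sigma(\{f\ne g\})\le\mu(\{f\ne g\})<\eps.$$
Thus $\sigma=0$, which is (i). The implication (ii)$\Rightarrow$(iii) in Theorem \ref{t:convex} is immediate, so both theorems are proved. \qed

\end{document}
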